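\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\cR}{{\cal R}}
\newcommand{\cC}{{\cal C}}
\newcommand{\DV}{\delta_{\rm DV}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\title{SHARP BOUNDS ON DUALITY VIOLATIONS\\ IN TAU DECAYS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The QCD prediction for the $\tau$ hadronic width uses the operator product
expansion (OPE) right up to the physical cut. The resulting error is at present
either neglected or modelled. We bound it using only positivity and the OPE at
space-like momenta. Without further input the error is $o(\alpha_s^3)$, and
this exponent cannot be raised. If the terms and remainders of the space-like
OPE grow at most like $n!\,(h_0/2\pi)^n$, the width lies between two convergent
series of condensates, and the error is asymptotically at most
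$(\sqrt3/18)(h_0/M_\tau^2)^3$. The constant is optimal. Under the same
hypothesis we construct a moment of the $\tau$ spectrum whose duality error
obeys an explicit bound, exponentially small in $M_\tau^2/h_0$.
\end{abstract}

\section{Introduction}

The ratio
\begin{equation}
R_\tau\equiv\frac{\Gamma[\tau^-\to\nu_\tau\,\mbox{hadrons}]}
{\Gamma[\tau^-\to\nu_\tau e^-\bar\nu_e]}
\end{equation}
is the standard low-energy observable for measuring the strong
coupling~\cite{BNP,LDP}. For massless quarks, and omitting a $0.1\%$
electroweak term, its non-strange vector and axial-vector parts are
\begin{equation}\label{eq:master}
R_{\tau,V/A}=\frac32\,|V_{ud}|^2S_{EW}\,\cR\,,\qquad
\cR=1+\delta^{(0)}+\sum_{D>0}\delta^{(D)}+\DV\,.
\end{equation}
Here $\delta^{(D)}$ is the power correction of dimension $D$ and, with
$a_\tau=\alpha_s(M_\tau^2)/\pi$,
\begin{equation}\label{eq:pert}
\delta^{(0)}=a_\tau+5.2023\,a_\tau^2+26.366\,a_\tau^3+127.08\,a_\tau^4+\ldots
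\end{equation}
Pich's review~\cite{Pich} used the first three orders, resummed along the
integration contour, to obtain $\alpha_s(M_\tau^2)=0.355\pm0.025$. The
violation of quark--hadron duality $\DV$ was set to zero there, because phase
space has a double zero where the contour meets the cut.

The fourth order has since been calculated~\cite{BCK}, and the dependence on
the resummation has been traced to the gluon-condensate
renormalon~\cite{renormalon}. The last term of Eq.~(\ref{eq:master}) is still
disputed. In fixed-order perturbation theory, analyses of the ALEPH data that
treat it as negligible give $\alpha_s(M_\tau^2)=0.320\pm0.012$~\cite{PRS}.
Those that fit it with a damped oscillation~\cite{CGP}, and treat the
condensates differently, give $0.296\pm0.010$~\cite{Boito14}; the latest update
is Ref.~\cite{Boito25}. The form of the oscillation comes from Regge-like
models of the spectrum~\cite{BSZ,Shifman,hyper}. To our knowledge, no upper
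bound on $\DV$ has been derived from the OPE without such a model.

We derive such bounds here, assuming nothing about the spectrum except
positivity, and show that they are optimal. The closest earlier work is
Ref.~\cite{hyper}, which starts from an asymptotic Regge spectrum and relates
both the divergence of the OPE and $\DV$ to the singularities of a Laplace
transform. Our argument runs in the opposite direction, from the space-like
expansion to every spectrum compatible with it. Functional analysis has been
used to bound duality violations from below~\cite{Caprini}, and positivity to
bound inclusive rates from numerical Euclidean data~\cite{Abbott}.

The tools have their own history. The logarithmic estimate of
Section~\ref{sec:pert} is a Tauberian remainder theorem of classical type, and
we follow the method of Ganelius~\cite{Ganelius}. The extremal functions of
Section~\ref{sec:ext} are Littmann's~\cite{Littmann}, and their constants go
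back to H\"ormander~\cite{Hormander}. The propagation of a factorially
divergent expansion from one ray to a sector is due, for constant coefficients,
to Fruchard and Zhang~\cite{FZ}. Tauberian and extremal-function methods have
been applied to field-theory spectra in Refs.~\cite{MZ,MP}.

\section{Theoretical Framework}

Let $\Pi(s)$ be $4\pi^2$ times the spin $0+1$ correlator of the vector or
axial-vector $ud$ current, or their average. We work in the chiral limit and in
GeV units. The K\"all\'en--Lehmann representation is
\begin{equation}\label{eq:KL}
\Pi(s)=\Pi(-1)+\int_0^\infty d\rho(t)\left[\frac1{t-s}-\frac1{t+1}\right],
\qquad d\rho\ge0,\qquad \int\frac{d\rho(t)}{(1+t)^2}<\infty\,.
\end{equation}
Free quarks have $d\rho=dt$. The measure may contain delta functions, such as
the pion pole. Writing $s_0=M_\tau^2$, one has~\cite{BNP}
\begin{equation}\label{eq:R}
\cR=\int f\,d\rho\,,\qquad f(s)=p(s)\,\theta(s_0-s)\,,\qquad
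p(s)=\frac2{s_0}\left(1-\frac s{s_0}\right)^2\left(1+\frac{2s}{s_0}\right).
\end{equation}

The truncated OPE and the spectral densities of its terms are
\begin{equation}
\Pi_N(s)=\sum_{n=0}^{N-1}\frac{C_n(s)}{(-s)^n}\,,\qquad
\rho_n(s)=\frac{\im C_n(s+i0)}{\pi(-s)^n}\,.
\end{equation}
Each $C_n$ collects the condensates of dimension $2n$ with their Wilson
coefficients, summed in one fixed prescription. We require of the $C_n$ only
the following properties. They are analytic for $|s|>b$ off the positive axis,
for some $b\ge1$ beyond the Landau singularity, and continuous up to $|s|=b$
and to both sides of the cut. They are real for $s<0$. They are $O(|s|^{1/2})$,
which allows any power of $\ln(-s)$. Finally, $\rho_0(s)\to1$ as $s\to\infty$.

The usual prediction consists of the counter-clockwise integrals
\begin{equation}\label{eq:In}
I_n=-\frac1{2\pi i}\oint_{|s|=s_0}ds\,p(s)\,\frac{C_n(s)}{(-s)^n}\,,
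\qquad\mbox{so that}\qquad \DV\equiv\cR-\sum_{n<N}I_n\,.
\end{equation}
Thus $I_0=1+\delta^{(0)}$ and $I_n=\delta^{(2n)}$ for $n\ge1$. We fix any
$N\ge5$. Since $I_n=O(s_0^{1/2-n})$, the choice does not affect the asymptotic
statements below.

We relate $\Pi$ to $\Pi_N$ only at space-like momenta $s=-Q^2$, through one of
two hypotheses.
\begin{itemize}
\item[(H1)] {\it The OPE is asymptotic.} For every $N$,
$\Pi(-Q^2)-\Pi_N(-Q^2)=O(Q^{1-2N})$.
\item[(H2)] {\it It diverges at most factorially.} There are $A,\omega>0$ such
that, for all $n\ge0$, $|s|\ge b$ and $Q^2\ge b$,
\begin{equation}\label{eq:H2}
|C_n(s)|\le A\,\frac{n!}{\omega^n}\,|s|^{1/2},\qquad
|\Pi(-Q^2)-\Pi_n(-Q^2)|\le A\,\frac{n!}{\omega^n}\,Q^{1-2n}.
\end{equation}
\end{itemize}
Under (H1) we show in Section~\ref{sec:pert} that, as $s_0\to\infty$,
\begin{equation}\label{eq:res1}
\DV=o(1/\ln^3s_0)=o(\alpha_s^3)\,.
\end{equation}
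Under (H2) we show in Sections~\ref{sec:exact} and~\ref{sec:power} that $\cR$
lies between two convergent series for every $s_0$, and that
\begin{equation}\label{eq:res2}
\limsup_{s_0\to\infty}\;s_0^3\,|\DV|\le\frac{\sqrt3}{18}\,h_0^3\,,\qquad
h_0\equiv\frac{2\pi}\omega\,.
\end{equation}
Below, $c$ denotes constants that may change from line to line. They never
depend on $s$, $s_0$ or the summation index $n$.

\section{Extremal Weights}\label{sec:ext}

We need entire functions that enclose $x_+^m=x^m\theta(x)$ for $m=2,3$. We
derive Littmann's functions~\cite{Littmann} in a form that also controls them
off the real axis.

Let $B_k$ be the Bernoulli polynomials and $\tilde B_k$ their periodic
extensions from $[0,1)$. For $0\le\xi\le1$, $m\ge0$ and real $t$, the
Euler--Maclaurin formula applied to $e^{tv}$ on $0\le v\le1$ gives
\begin{equation}\label{eq:EM}
\begin{split}
\frac{t\,e^{\xi t}}{e^t-1}&=\sum_{k=0}^mB_k(\xi)\frac{t^k}{k!}
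-\frac{t^{m+1}}{(m+1)!}\,q(t)\,,\\
q(t)&=\int_0^1dv\,\frac{t\,e^{tv}}{e^t-1}
\left[\tilde B_{m+1}(\xi-v)-B_{m+1}(\xi)\right].
\end{split}
\end{equation}
The factor in front of the bracket is a probability density. For $m=2,3$, take
$\xi$ at the minimum or the maximum of $\tilde B_{m+1}$, and label these two
cases $+$ and $-$. Then $B_m(\xi)=0$ and $0\le\pm q\le1$. With $\psi$ the
digamma function, define
\begin{equation}
G_m^\pm(z)=\frac{\sin^2\pi(z-\xi)}{\pi^2}
\left[z^m\psi'(\xi-z)+\sum_{k=0}^{m-1}B_k(\xi)\,z^{m-1-k}\right].
\end{equation}
Since $\psi'(\xi-z)=\sum_{j\ge0}(z-\xi-j)^{-2}$, this function is entire and
\begin{equation}\label{eq:growth}
|G_m^\pm(z)|\le c\,(1+|z|)^m\,e^{2\pi|\im z|}.
\end{equation}

Put $e_m^\pm(z)=G_m^\pm(z)-z^m\theta(\re z)$ and $\sigma={\rm sign}(\re z)$. We
use $\psi'(z)=\int_0^\infty dt\,te^{-zt}/(1-e^{-t})$. For $\sigma=1$ we first
apply the reflection formula
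$\psi'(\xi-z)=\pi^2/\sin^2\pi(z-\xi)-\psi'(1-\xi+z)$. In both cases the
polynomial terms cancel against the sum in Eq.~(\ref{eq:EM}), leaving
\begin{equation}
e_m^\pm(z)=\frac{\sin^2\pi(z-\xi)}{\pi^2}\,(\sigma z)^m
\int_0^\infty dt\,\frac{t^{m+1}}{(m+1)!}\,q(\sigma t)\,e^{-\sigma zt}.
\end{equation}
It follows that
\begin{equation}\label{eq:ebound}
G_m^-(x)\le x_+^m\le G_m^+(x)\quad(x\ \mbox{real}),\qquad
|e_m^\pm(z)|\le\frac{|z|^m\,e^{2\pi|\im z|}}{|\re z|^{m+2}}\,.
\end{equation}

By Eq.~(\ref{eq:growth}) and the Paley--Wiener theorem, $G_m^\pm$ has no
frequencies outside $[-2\pi,2\pi]$. The continuous function
$\int dx\,e^{-ikx}e_m^\pm(x)$ therefore equals $-m!/(ik)^{m+1}$ for
$|k|\ge2\pi$. Also, $e_m^\pm$ vanishes at $x=\xi+j$ for all integers $j$.
Poisson summation over these points gives
\begin{equation}\label{eq:eint}
\int dx\,e_m^\pm(x)=m!\sum_{j\ne0}\frac{e^{2\pi ij\xi}}{(2\pi ij)^{m+1}}
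=-\frac{B_{m+1}(\xi)}{m+1}\,.
\end{equation}
The extreme values of $\tilde B_3$ are $\mp\sqrt3/36$, so
$\int e_2^\pm=\pm\sqrt3/108$.

\section{Perturbative Corrections}\label{sec:pert}

We first ask how much of Eq.~(\ref{eq:pert}) follows from (H1) alone. Fix
$N\ge5$, enlarge $b$ so that $|\sum_{n<N}\rho_n|\le2$ for $s\ge b$, and set
\[
d\Delta=d\rho-\theta(s-b)\sum_{n<N}\rho_n(s)\,ds\,.
\]
Shrinking the contour in Eq.~(\ref{eq:In}) onto the cut and the circle $|s|=b$
gives $\DV=\int f\,d\Delta+O(1/s_0)$.

For large $\ell$ put $x=\ln s-\ell$, and let $\mu_\ell$ be the finite signed
measure $e^{-x^2}d\Delta(s)/s$ on the $x$ axis. Positivity of $\rho$ gives
$d\mu_\ell\ge-2\,dx$. The Fourier transform of $\mu_\ell$ is $\int g\,d\Delta$,
with $g(s)=s^{-1}e^{-x^2+ikx}$. This weight is analytic for $|\arg s|\le\pi$
and vanishes faster than any power at $0$ and $\infty$. Rotating both sides of
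the cut onto the space-like axis,
\[
\int g\,d\rho=\frac1{2\pi i}\int_0^\infty dQ^2
\left[g(Q^2e^{-i\pi})-g(Q^2e^{i\pi})\right]\Pi(-Q^2)\,.
\]
The OPE part of $\Delta$ gives the same integral with $\Pi_N$, restricted to
$Q^2>b$, plus two arcs on $|s|=b$. On all these contours
$|s\,g|\le e^{\pi^2+\pi|k|}e^{-(\ln|s|-\ell)^2}$. The arcs and the range
$Q^2<b$, where $|\Pi|\le c/Q^2$, are suppressed by $e^{-(\ell-\ln b)^2}$. Using
(H1) for $Q^2>b$, we obtain
\begin{equation}\label{eq:muhat}
\left|\int e^{ikx}d\mu_\ell\right|\le c_N\,e^{\pi|k|-(N-1/2)\ell}
\le c_N\,e^{-2\ell}\qquad\mbox{for}\quad|k|\le K\equiv\frac{N\ell}{2\pi}\,.
\end{equation}

Let $\varphi$ be a real $C^1$ and piecewise smooth function, supported in
$[-1,1]$, and let $V$ be the total variation of $\varphi''$. Then
$\varphi(x)=\int(v-x)_+^2\,d\lambda(v)$ with $d\lambda=-\frac12d\varphi''$. Put
$\eta=2\pi/K$. Replace $(v-x)_+^2$ by $\eta^2G_2^+((v-x)/\eta)$ on the positive
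part of $\lambda$, and by $\eta^2G_2^-((v-x)/\eta)$ on the negative part. The
result is a function $\varphi^+\ge\varphi$ with frequencies in $[-K,K]$ and
$\int(\varphi^+-\varphi)=\sqrt3\,V\eta^3/216$. In particular
$\int|\varphi^+|\le cV$. Hence
\[
\int\varphi\,d\mu_\ell\le\int\varphi^+d\mu_\ell+2\int(\varphi^+-\varphi)\,dx
\le c_NVKe^{-2\ell}+\frac{\sqrt3}{108}\,V\eta^3 .
\]
The same holds for $-\varphi$. For $\ell$ above a threshold that depends on $N$
but not on $\varphi$,
\begin{equation}\label{eq:local}
\left|\int\varphi\,d\mu_\ell\right|\le V\left(\frac{4\pi^2}{N\ell}\right)^3 .
\end{equation}

Now let $L=\ln s_0$. We have $sf(s)=F(\ln s-L)$, where
$F(x)=2(e^x-3e^{3x}+2e^{4x})\,\theta(-x)$ is $C^1$. Take a smooth partition of
unity $\sum_j\chi(x+j)=1$, with $\chi\ge0$ supported in $[-1,1]$. It splits
$\int f\,d\Delta$ into pieces $\int\varphi_j\,d\mu_{L-j}$, $j\ge0$, where
$\varphi_j(x)=e^{x^2}\chi(x)F(x-j)$ has $V\le c\,e^{-j}$. By
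Eq.~(\ref{eq:local}), the pieces with $j\le2L/3$ add up to at most $c/(NL)^3$,
with $c$ independent of $N$. What remains, including any pole at $s=0$, lies at
$s\le e\,s_0^{1/3}$. There $f\le2/s_0$, and $|\Delta|$ has mass $O(s_0^{2/3})$
by Eq.~(\ref{eq:KL}), so this part is $O(s_0^{-1/3})$. Thus
$\limsup L^3|\DV|\le c/N^3$. Since $N$ is arbitrary, Eq.~(\ref{eq:res1})
follows. The three orders used in Ref.~\cite{Pich} are therefore asymptotically
valid without any duality assumption.

The exponent 3 cannot be raised. That rapid oscillations escape the OPE is well
known~\cite{BSZ}; the following example shows how slow they can be. For
$0<\epsilon<1$, take the non-negative density
\[
\frac{d\rho}{ds}=1+\theta(s-e)\,\im e^{i\phi(s)},\qquad
\phi(s)=(\ln s)^{2+\epsilon}.
\]
In the oscillating part of Eq.~(\ref{eq:KL}), deform the path so that it
follows $|t|=e$ up to $\arg t=1$ and then runs to infinity along that ray. This
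is allowed because $|e^{i\phi}|\le1$ in between. On the ray, $e^{i\phi}$
decreases faster than any power. Expanding $1/(t+Q^2)$ proves (H1), with
$C_0=-\ln(-s)+\mbox{const}$ and $C_{n+1}=\im\!\int dt\,(-t)^ne^{i\phi}$.

It follows that $\DV=-\im\!\int dt\,p\,e^{i\phi}$, taken along the
corresponding path that starts at $s_0$. The end point dominates this integral.
There $t=s_0e^{i\vartheta}$, $p\,dt\simeq-6i\vartheta^2d\vartheta$ and
$e^{i\phi}\simeq\exp[iL^{2+\epsilon}-(2+\epsilon)L^{1+\epsilon}\vartheta]$.
Laplace's method gives
\begin{equation}\label{eq:counter}
\DV=\frac{12\cos(L^{2+\epsilon})+o(1)}{(2+\epsilon)^3\,L^{3+3\epsilon}}\,.
\end{equation}
For $\epsilon<1/3$ this oscillation is larger than any multiple of
$\alpha_s^4$. Positivity and (H1) therefore justify neither the fourth term of
Eq.~(\ref{eq:pert}) nor the power corrections. Some further input, such as
(H2), is necessary.

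\section{Exact Sum Rules}\label{sec:exact}

From now on we assume (H2). Let $d(s)$ be the distance from $s$ to the cut
$[0,\infty)$, and let $\Omega=\{s:d(s)\ge b\}$. Eq.~(\ref{eq:KL}) gives
$|\Pi|\le c|s|^2$ in $\Omega$. We first show that the accuracy of the OPE in
$\Omega$ is governed by $d(s)$.

Fix $0<\kappa<\omega$. For $|u|<\omega$ define
\begin{equation}\label{eq:E}
\cC(s,u)=\sum_{n\ge0}C_n(s)\frac{u^n}{n!}\,,\qquad
E(s,u)=e^{-su}\left[\Pi(s)+s\int_0^udv\,e^{sv}\,\cC(s,v)\right].
\end{equation}
Since $E(s,0)=\Pi$ and $\partial_uE=-s(E-\cC)$, the Taylor series of $E$ is
\[
E(s,u)=\sum_{n\ge0}\frac{(-su)^n}{n!}\,\left[\Pi(s)-\Pi_n(s)\right].
\]
Take $|u|=\kappa$. This series and (H2) give $|E|\le c|s|^{1/2}$ on the
space-like axis. Eq.~(\ref{eq:E}) gives $|E|\le c|s|^2\max(1,|e^{-su}|)$
throughout $\Omega$.

Suppose that $\re u>0$. The space-like axis then divides
$\Omega\cap\{\re(su)<0\}$ into two regions, each contained in a sector of
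opening less than $\pi$. Their boundaries consist of parts of that axis, of the
line $\re(su)=0$, and of $\partial\Omega$, on which $|e^{-su}|\le e^{\kappa b}$.
So $E/s^2$ is bounded on the boundaries, uniformly in $u$, and it grows at most
exponentially inside. The Phragm\'en--Lindel\"of principle yields
\begin{equation}\label{eq:Ebound}
|E(s,u)|\le c\,|s|^2\qquad(s\in\Omega)\,.
\end{equation}
As $c$ is independent of $u$, this extends by continuity to $\re u=0$.

Given $s\in\Omega$, choose $u=-\kappa\bar s/|s|$ if $\re s\le0$, and
$u=i\kappa\,{\rm sign}(\im s)$ otherwise. Then $\re(su)=-\kappa\,d(s)$, and
$(-s)^{-n}=-s\int_0^{u\infty}dv\,e^{sv}v^n/n!$ along the ray through $u$.
Eq.~(\ref{eq:E}) becomes
\[
\Pi-\Pi_N=e^{su}E-s\sum_{n\ge N}\frac{C_n}{n!}\int_0^udv\,e^{sv}v^n
+s\sum_{n<N}\frac{C_n}{n!}\int_u^{u\infty}dv\,e^{sv}v^n .
\]
In both sums $|v|^n\le\kappa^n(|v|/\kappa)^N$, and $\sum_n(\kappa/\omega)^n$
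converges. For the first term we use Eq.~(\ref{eq:Ebound}) and
$e^{-\kappa d}\le N!/(\kappa d)^N$. The result, with $c$ independent of $N$, is
\begin{equation}\label{eq:dist}
|\Pi(s)-\Pi_N(s)|\le c\,|s|^2\,\frac{N!}{[\kappa\,d(s)]^N}
\qquad(s\in\Omega)\,.
\end{equation}

Call an entire function $g$ {\it admissible} if, for some $0<\nu<\omega$,
\[
\|g\|_\nu\equiv\sup_s\,(1+|s|)^2e^{-\nu d(s)}|g(s)|<\infty\,.
\]
Let $\Gamma_r$ be the curve $d(s)=r\ge b$, coming in below the cut and leaving
above it. The contribution of dimension $2n$ to the moment with weight $g$ is
\begin{equation}
T_n[g]=\frac1{2\pi i}\int_{\Gamma_r}ds\,g(s)\,\frac{C_n(s)}{(-s)^n}\,.
\end{equation}
It is independent of $r$ and bounded by
$c\|g\|_\nu\,n!\,(\omega r)^{-n}e^{\nu r}$. The choice $r=r_n\equiv b+n/\nu$
gives
\begin{equation}\label{eq:Tn}
|T_n[g]|\le c\,\|g\|_\nu\,\sqrt{n+1}\;(\nu/\omega)^n ,
\end{equation}
so the series of these terms converges geometrically.

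To find its sum, let $g_\epsilon=g\,e^{-\epsilon s}$, with
$\nu+2\epsilon<\kappa<\omega$. Since $-\re s\le2d(s)-|s|$, on $\Gamma_r$ we have
$|s^2g_\epsilon|\le\|g\|_\nu\,e^{(\nu+2\epsilon)r}e^{-\epsilon|s|}$.
Eq.~(\ref{eq:KL}) and Cauchy's formula give
$\int g_\epsilon\,d\rho=(2\pi i)^{-1}\int_{\Gamma_r}ds\,g_\epsilon\Pi$. By
Eq.~(\ref{eq:dist}),
\[
\Big|\int g_\epsilon\,d\rho-\sum_{n<N}T_n[g_\epsilon]\Big|
\le c_\epsilon\,\|g\|_\nu\,e^{(\nu+2\epsilon)r}\,\frac{N!}{(\kappa r)^N}\,.
\]
With $r=N/\kappa$, the right side tends to zero as $N\to\infty$. We then let
$\epsilon\to0$. Dominated convergence applies to the integral by
Eq.~(\ref{eq:KL}), and to the series by Eq.~(\ref{eq:Tn}) and
$\|g_\epsilon\|_\kappa\le\|g\|_\nu$. We conclude that
\begin{equation}\label{eq:exact}
\int_0^\infty g\,d\rho=T[g]\equiv\sum_{n=0}^\infty T_n[g]\,.
\end{equation}
For every admissible weight the OPE converges and duality is exact. The
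convergence of Laplace sum rules in Regge models~\cite{BSZ,hyper} is a special
case. What matters below is that oscillating weights are allowed too.

\section{Power Corrections}\label{sec:power}

The $\tau$ weight is not admissible, but it lies between two weights that are.
Fix $h>h_0$ and $\nu$ with $2\pi/h<\nu<\omega$. In terms of $y=h/s_0$ and
$X=(s_0-s)/h$, we have $s_0f=6y^2X_+^2-4y^3X_+^3$. Define
\begin{equation}
f_\pm(s)=\frac1{s_0}\left[6y^2\,G_2^\pm(X)-4y^3\,G_3^\mp(X)\right].
\end{equation}
Then $f_-\le f\le f_+$ on the real axis. The norms $\|f_\pm\|_\nu$ are finite
and grow at most like a power of $s_0$. This follows from Eq.~(\ref{eq:growth})
for $\re s\le s_0+h$, where $|s|\le s_0+h+d(s)$, and from Eq.~(\ref{eq:ebound})
for $\re s>s_0+h$. Positivity and Eq.~(\ref{eq:exact}) now give
\begin{equation}\label{eq:bracket}
\sum_{n=0}^\infty T_n[f_-]\;\le\;\cR\;\le\;\sum_{n=0}^\infty T_n[f_+]\,.
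\end{equation}
These inequalities hold for every value of the $\tau$ mass. Both sides are
convergent series built only from the OPE coefficients.

We next compare them with the usual prediction at large $s_0$. By
Eq.~(\ref{eq:Tn}), the terms with $r_n>s_0/2$ have an exponentially small sum.
For the other terms, we collapse the contours of $T_n$ and $I_n$ onto the cut
and the circle $|s|=r_n$:
\begin{equation}\label{eq:compare}
T_n[f_\pm]=I_n+\int_{r_n}^\infty ds\,(f_\pm-f)\,\rho_n
-\frac1{2\pi i}\oint_{|s|=r_n}ds\,(f_\pm-p)\,\frac{C_n(s)}{(-s)^n}\,.
\end{equation}
The three parts are estimated as follows.
\begin{itemize}
\item We have $|I_n|\le c\,s_0^{1/2}n!/(\omega s_0)^n$. In the range considered,
each of these bounds is at most half the previous one. The $I_n$ with $n\ge N$
therefore add up to $O(s_0^{1/2-N})$.
\item On the circle, Eq.~(\ref{eq:ebound}) gives
$|f_\pm-p|\le c\,s_0^{-5}e^{\nu r_n}$. The last integral is at most
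$c\,s_0^{-5}(n+1)^2(\nu/\omega)^n$, and its sum over $n$ is $O(s_0^{-5})$.
\item On the real axis, $|f_\pm-f|\le c\,s_0^{-3}/[1+(s-s_0)^2]$. For $n\ge1$
and $s\ge r_n$ we have $|\rho_n|\le c\,n!\,\omega^{-n}r_n^{1-n}s^{-1/2}$, and
these coefficients are summable. The line integrals with $n\ge1$ thus add up to
$O(s_0^{-7/2})$. For $n=0$, Eq.~(\ref{eq:eint}) and $\rho_0\to1$ give
$\pm6y^3\sqrt3/108+o(y^3)$.
\end{itemize}
Altogether,
\begin{equation}\label{eq:Tasym}
T[f_\pm]=\sum_{n<N}I_n\pm\frac{\sqrt3}{18}\left(\frac h{s_0}\right)^3
+o(s_0^{-3})\,.
\end{equation}
Inserting this in Eq.~(\ref{eq:bracket}) and letting $h\to h_0$ proves
Eq.~(\ref{eq:res2}). The duality violation is at most of the order of the
dimension-six correction, and the bound does not involve $A$.

A lower bound on the spectrum tightens the result. Suppose that
$d\rho\ge(1-\zeta)\,ds$ at large $s$, with $0\le\zeta\le1$. In the identity
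$\cR=T[f_\pm]-\int(f_\pm-f)\,d\rho$, the last term then removes at least a
fraction $1-\zeta$ of the $y^3$ term of Eq.~(\ref{eq:Tasym}). The right side of
Eq.~(\ref{eq:res2}) is multiplied by $\zeta$.

Without such information the constant cannot be lowered. Consider the familiar
model of equally spaced narrow resonances~\cite{BSZ,Shifman},
\begin{equation}\label{eq:comb}
\frac{d\rho}{ds}=h\sum_{j\ge0}\delta\!\left(s-(j+\tfrac12)h\right),\qquad
\Pi(s)=-\psi\!\left(\tfrac12-s/h\right).
\end{equation}
We insert Eq.~(\ref{eq:EM}), with $\xi=\frac12$, in
\[
\ln z-\psi(\tfrac12+z)=\int_0^\infty\frac{dt}t\,e^{-zt}
\left[\frac{t\,e^{t/2}}{e^t-1}-1\right]
\]
and use $|\tilde B_n|\le4\,n!/(2\pi)^n$. This proves (H2) with $h_0=h$,
$C_0=-\ln(-s/h)$ and $C_n=h^nB_n(\frac12)/n$. The only non-zero integrals in
Eq.~(\ref{eq:In}) are $I_0=1$ and $I_4=-7y^4/240$. Now put $Z=s_0/h-\frac12$.
The identity
$(m+1)\sum_{j\ge0}(Z-j)_+^m=B_{m+1}(Z+1)-\tilde B_{m+1}(Z)$ gives
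\begin{equation}\label{eq:combR}
\cR=1-\frac7{240}\,y^4-2y^3\tilde B_3(Z)+y^4\tilde B_4(Z)\,.
\end{equation}
The last two terms are $\DV$. Since $2\max|\tilde B_3|=\sqrt3/18$, this
spectrum attains equality in Eq.~(\ref{eq:res2}).

\section{Phenomenology}

Experiments measure the whole distribution below $s_0$, so other weights can be
used~\cite{LDP}. Polynomials with a higher zero at $s_0$ help only by powers:
for the spectrum (\ref{eq:comb}), the same summation identity shows that a zero
of order $m$ leaves a violation of order $y^{m+1}$. Eq.~(\ref{eq:exact}) allows
an exponential suppression. With $x=s/s_0$ and $\lambda>0$, take
\begin{equation}\label{eq:w}
w_\lambda(x)=(1+2x)\,e^{-2x}\,
\frac{\cosh\big(\lambda\sqrt{1-x^2}\,\big)}{\cosh\lambda}\,.
\end{equation}
The last factor is the continuum Dolph--Chebyshev pattern of antenna
theory~\cite{Dolph}. Like the $\tau$ weight, $w_\lambda$ has no linear term, so
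the gluon condensate does not contribute at leading order.

The function $w_\lambda$ is entire. From $|\re\sqrt{1-x^2}|\le1+|\im x|$ we get
$|w_\lambda|\le2(1+2|x|)\,e^{-2\re x+\lambda|\im x|}$. Hence $w_\lambda(s/s_0)$
is admissible whenever
\begin{equation}\label{eq:lam}
\sqrt{\lambda^2+4}<\omega s_0=2\pi s_0/h_0\,.
\end{equation}
For $x\ge1$ the hyperbolic cosine in the numerator becomes a cosine, and
$(1+x)^2(1+2x)e^{-2x}$ decreases from the value $12e^{-2}$. The unmeasured part
of the sum rule (\ref{eq:exact}) is therefore bounded by the space-like Adler
function $D(Q^2)=Q^2\int d\rho(s)/(s+Q^2)^2$:
\begin{equation}\label{eq:res3}
\frac1{s_0}\left|\,\int_0^{s_0}w_\lambda(s/s_0)\,d\rho(s)
-T[w_\lambda(s/s_0)]\,\right|
\le\frac{12\,e^{-2}}{\cosh\lambda}\,D(s_0)\,.
\end{equation}
This inequality compares a measurable moment with a convergent OPE series. It
has no unspecified constant, and it holds at the physical $\tau$ mass, even for
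resonances of zero width.

Numbers require a value of $h_0$, which we cannot derive from QCD. The models
in use indicate its range. In Eq.~(\ref{eq:comb}) it is the radial Regge
spacing, about $1.4\,{\rm GeV}^2$~\cite{Regge}. A term
$e^{-\delta-\gamma s}\sin(\alpha+\beta s)$ in the spectral function obeys (H2)
with $\omega=\sqrt{\beta^2+\gamma^2}$, as one sees by turning the dispersive
integral of each exponential into its direction of steepest descent. The fits
of Ref.~\cite{CGP} correspond to $h_0\approx1.8\,{\rm GeV}^2$ in the axial
channel and $3.1\,{\rm GeV}^2$ in the vector channel. The later vector fits of
Ref.~\cite{Boito14} have $\beta\approx4\,{\rm GeV}^{-2}$, or
$h_0\approx1.5\,{\rm GeV}^2$.

\begin{table}[tbh]
\centering
\caption{Duality errors, relative to the free-quark value of each moment, at
$M_\tau^2=3.157\,{\rm GeV}^2$. The $R_\tau$ column is the leading asymptotic
term $(\sqrt3/18)(h_0/M_\tau^2)^3$. The last column is the strict bound
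(\ref{eq:res3}) for $D(M_\tau^2)\le1.2$ (perturbation theory gives about
$1.13$), divided by $\int_0^1w_\lambda\,dx$. That integral is evaluated by the
trapezoidal rule in steps of $0.1$.}
\label{tab}
\vspace{0.3cm}
\begin{tabular}{|c|c|c|c|c|}
\hline
$h_0$ (GeV$^2$) & $R_\tau$ & $\lambda$ & $\int_0^1w_\lambda\,dx$ &
$w_\lambda$ moment\\ \hline
1.4 & 0.008 & 14 & 0.30 & $1.1\times10^{-5}$\\
1.6 & 0.013 & 12 & 0.32 & $7.5\times10^{-5}$\\
1.9 & 0.021 & 10 & 0.34 & $5.2\times10^{-4}$\\
3.1 & 0.091 & 6  & 0.41 & $2.4\times10^{-2}$\\ \hline
\end{tabular}
\end{table}

Table~\ref{tab} covers this range. Near $a_\tau=0.1$, Eq.~(\ref{eq:pert}) has
slope $d\delta^{(0)}/d\alpha_s\approx1.06$, so the $R_\tau$ column is also
roughly the worst-case shift of $\alpha_s(M_\tau^2)$. At the Regge spacing it
is comparable with the errors quoted in Refs.~\cite{PRS,Boito14}, and
Eq.~(\ref{eq:combR}) shows that a positive spectrum can produce an effect of
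this size. A smaller duality error for $R_\tau$ must therefore rest on more
than the double zero, for instance on the observed flatness of the spectrum
(small $\zeta$).

The new moment needs no such information. With $\lambda=10$, its duality error
is at most about $5\times10^{-4}$ for all $h_0\le1.9\,{\rm GeV}^2$, forty times
less than the corresponding entry for $R_\tau$. The price is a greater weight
on low energies. Since $w_{10}\simeq1-7x^2+\ldots$, its relative dimension-six
correction is about $3.4$ times that of $R_\tau$, and all higher dimensions
contribute. Eq.~(\ref{eq:res3}) does not bound the error made by truncating
$T[w_\lambda]$ or the perturbative series inside it. We have not fitted the
data, and we quote no new value of $\alpha_s$.

\section{Summary}

The duality assumption in the calculation of $R_\tau$ can be replaced by
positivity and by information at space-like momenta. If the OPE is merely
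asymptotic there, the standard formula holds through order $\alpha_s^3$, and
Eq.~(\ref{eq:counter}) shows that no higher order is guaranteed. If the OPE
diverges at most factorially, the sum rules (\ref{eq:exact}) are exact and
$R_\tau$ is enclosed by the convergent series (\ref{eq:bracket}). Its duality
violation is then asymptotically at most $(\sqrt3/18)(h_0/M_\tau^2)^3$, with
the best possible constant. For the weight (\ref{eq:w}) the violation is
exponentially small and is bounded explicitly at the physical mass.

These last results are conditional on (H2). This hypothesis holds for the
equally spaced resonances and the damped oscillations used in $\tau$ analyses,
but it is unproved in QCD. It would fail, for example, if the condensates grew
like $(2n)!$. Where it holds, an assumed shape of the spectral function, with
four parameters per channel, is replaced by an upper limit on one Euclidean
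quantity, the growth rate $h_0$ of the OPE.

\end{document}
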